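\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate,numberwithinsect]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\edgecolor}{\textup{\textsc{Edge Coloring}}}
\newcommand{\listedgecolor}{\textup{\textsc{List Edge Coloring}}}

\title{Simpler and Faster Edge Coloring by Tree Sieving}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}
\keywords{Edge coloring, list edge coloring, Pfaffian, exact algorithm}

\begin{document}

\maketitle

\begin{abstract}
The \edgecolor{} problem asks for the fewest colors with which the edges of a graph can be colored so that edges sharing an endpoint differ in color. In \listedgecolor{}, each edge must take its color from a prescribed list. Akmal and Koana (STACS 2025) solved both problems on connected graphs with $n$ vertices and $m$ edges in randomized $2^{m-3n/5}\poly(n)$ time and polynomial space, and asked whether $2^{m-n}\poly(n)$ time is possible.

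We give a short proof of their theorem. The proof yields the stronger bound $2^{m-n}\poly(n)$ for both problems, still in polynomial space, and so answers that question.

The algorithm adds up $2^{m-n+1}$ Pfaffians, one for each way of signing the edges outside a spanning tree. It is correct because a nonempty forest has a leaf. No matroids or dominating sets are needed, and lists require no extra work.
\end{abstract}

\section{Introduction}

An edge coloring of a graph $G$ is \emph{proper} if any two edges with a common endpoint have different colors. The \edgecolor{} problem is to compute the \emph{chromatic index} $\chi'(G)$, the least number of colors in such a coloring. If $\Delta$ is the maximum degree of $G$, then $\chi'(G)\in\set{\Delta,\Delta+1}$ by Vizing's theorem~\cite{Vizing}, but telling these two cases apart is \textsf{NP}-hard~\cite{Holyer}. In the more general \listedgecolor{} problem, every edge $e$ has a list $L_e\sub\set{1,\dots,k}$, and the task is to decide whether some proper coloring gives each $e$ a color from $L_e$. Throughout, $G$ is connected, with $n$ vertices and $m$ edges, and $O^*(\cdot)$ hides a factor of $\poly(n)$.

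Running the vertex coloring algorithm of Bj\"orklund, Husfeldt, and Koivisto~\cite{BHK} on the line graph solves both problems in $O^*(2^m)$ time and space. For \edgecolor{}, Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK} used Pfaffians to make the space polynomial, and reached $O^*(2^{m-n/2})$ time on regular graphs. Akmal and Koana~\cite{AK} then proved that both problems have randomized algorithms with one-sided error that take $O^*(2^{m-3n/5})$ time and polynomial space.

Their proof, the only one we know of, combines several substantial tools. It builds a polynomial from linear matroids and the Ishikawa--Wakayama formula~\cite{IW}, and applies the odd sieving theorem of Eiben, Koana, and Wahlstr\"om~\cite{EKW} to it. The constant $3/5$ comes from a bound on the domination number of graphs of minimum degree two~\cite{Blank,MS}, and a separate exponential-time algorithm finds the dominating set. For lists, pendant trees must also be pruned and encoded in further matroids. This suggests the following question, whose second half is posed in~\cite[Section~7]{AK}.

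\begin{center}
\textit{Does the $O^*(2^{m-3n/5})$ bound have an elementary proof, and can it be lowered to $O^*(2^{m-n})$?}
\end{center}

\noindent One short argument settles both halves.

\begin{restatable}{theorem}{listthm}
\label{thm:list}
\listedgecolor{} can be solved in $O^*(2^{m-n})$ time and polynomial space by a randomized algorithm that never accepts a NO instance and rejects a YES instance with probability at most $2^{-n}$.
\end{restatable}

\begin{restatable}{theorem}{edgethm}
\label{thm:edge}
\edgecolor{} can be solved in $O^*(2^{m-n})$ time and polynomial space by a randomized algorithm with one-sided error of probability at most $2^{-n}$.
\end{restatable}

Since $m-n\le m-3n/5$, these statements contain the main theorems of~\cite{AK}. They also subsume the bound $O^*(2^{m-\alpha_d n})$ proved there for $d$-regular graphs, in which $\alpha_d<1$. For graphs of average degree $d$, the exponent drops from $(1-\frac{6}{5d})m$ to $(1-\frac 2d)m$.

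\subsection{Our Techniques}

We first relax the problem. An edge may receive any number of colors from its list, provided that each vertex $v$ sees $\deg_G(v)$ colors in total and sees no color twice. Relaxed colorings are described by perfect matchings in an auxiliary graph, so a Pfaffian enumerates them. We need to pick out those in which every edge receives exactly one color.

The key observation is that it suffices to check that each edge \emph{outside a spanning tree} receives an \emph{odd} number of colors. The degree constraints then force every edge of the graph to receive exactly one. A parity can be checked by summing over two signs, and only $m-n+1$ edges lie outside the tree. We call the resulting sum \emph{tree sieving}.

Most of the ingredients have precedents.
\begin{itemize}
\item The plan of enumerating tuples of matchings under degree constraints comes from Akmal and Koana~\cite{AK}, who build on~\cite{BHKK}. So does the idea that these constraints, together with parity, make part of the sieving unnecessary. Their \emph{partition sieving} saves a factor of two for each vertex outside a dominating set $D$. From our point of view, this is the saving from a forest of stars centered in $D$, which has $n-|D|$ edges. We show that any forest works.
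\item Marx~\cite{Marx} used the same relaxation for list edge multicoloring in graphs with few cycles, extending the case of trees~\cite{MarcotteSeymour}. He reduced the relaxed problem to matching, used the fact that on a tree the totals at the vertices determine those at the edges, and handled a constant number of extra edges in randomized polynomial time.\footnote{Our account of~\cite{Marx} is from memory. We claim no novelty for the relaxation or for its reduction to matching.} The auxiliary graph is a version of Tutte's gadget for degree constraints~\cite{Tutte54}.
\item Testing for matchings by evaluating a symbolic matrix at random goes back to Tutte~\cite{Tutte47} and Lov\'asz~\cite{Lovasz}. Extracting a multilinear coefficient by summing over signs is also classical. Glynn's formula for the permanent~\cite{Glynn} does so, and likewise uses a degree constraint to fix one of the signs.
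\end{itemize}
Our contribution is to fix the signs on a whole spanning tree, and to observe that this makes the rest of the machinery in~\cite{AK} unnecessary.

\paragraph*{Organization}
\Cref{sec:prelim} states our conventions and the standard facts we use. \Cref{sec:sieving} presents tree sieving, and \Cref{sec:template} constructs the polynomial to which we apply it. \Cref{sec:algorithms} proves \Cref{thm:list,thm:edge}. \Cref{sec:conclusion} lists open problems, and \Cref{sec:related} covers further related work.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Graph Notation and Assumptions}

We write $[a]=\set{1,\dots,a}$. The input graph $G=(V,E)$ is simple and has at least one edge. As in~\cite{AK}, it is connected; a disconnected graph is handled one component at a time, and the time bound applies to each component.

While reading the input, we shorten any list with more than $2n$ colors to $2n$ of them. This preserves the answer, because such an edge meets fewer than $2n$ others and can be colored last. After discarding unused colors we have $k\le 2nm\le\poly(n)$. If some vertex has degree above $k$ the answer is NO, so we assume that $\deg_G(v)\le k$ for all $v$.

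\paragraph*{Polynomials}

All our polynomials have integer coefficients. We test them for being zero in the usual way.

\begin{proposition}[Schwartz--Zippel Lemma \cite{Schwartz,Zippel}]
\label{prop:sz}
A nonzero integer polynomial of total degree at most $d$ vanishes with probability at most $d/q$ when its variables are drawn independently and uniformly from $[q]$.
\end{proposition}

\paragraph*{Matrices}

Let $N$ be even, and let $A$ be an $N\times N$ matrix with $A^\top=-A$. Its \emph{Pfaffian} is
\begin{equation}
\label{eq:pfaffian}
\Pf A=\sum_{M}\sgn(M)\prod_{\set{a,b}\in M,\ a<b}A[a,b],
\end{equation}
where $M$ ranges over the partitions of $[N]$ into pairs. If these pairs are $a_1<b_1$, $a_2<b_2$, and so on, then $\sgn(M)$ is the sign of the permutation $(a_1,b_1,a_2,b_2,\dots)$. All that matters for us is that $\sgn(M)=\pm1$.

\begin{proposition}[Computing Pfaffians \cite{MSV}]
\label{prop:pfaffian}
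The Pfaffian of a skew-symmetric integer matrix can be computed in time polynomial in the bit length of the matrix.
\end{proposition}

\section{Polynomial Sieving}
\label{sec:sieving}

Call a function $\mu\colon E\to\ZZ_{\ge0}$ \emph{balanced} if
\begin{equation}
\label{eq:balanced}
\sum_{e\ni v}\mu(e)=\deg_G(v)\qquad\text{for every }v\in V.
\end{equation}
The constant function $1$ is balanced. The next lemma recognizes it from a few parities.

\begin{lemma}[Parity Outside a Forest]
\label{lem:parity}
Let $T\sub E$ be a forest and let $\mu$ be balanced. If $\mu(e)$ is odd for all $e\in E\setminus T$, then $\mu(e)=1$ for all $e\in E$.
\end{lemma}
\begin{proof}
The edges on which $\mu$ is even lie in $T$, so they form a forest. If there are any, this forest has a leaf $v$. Exactly one of the $\deg_G(v)$ terms in \eqref{eq:balanced} is then even, so their sum is congruent to $\deg_G(v)-1$ modulo $2$, a contradiction.

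Hence every $\mu(e)$ is odd, and in particular positive. In \eqref{eq:balanced} we now have $\deg_G(v)$ positive integers adding up to $\deg_G(v)$, so each of them is $1$.
\end{proof}

Let $X=\set{x_e\mid e\in E}$ and $Y$ be disjoint sets of variables. We regard a polynomial $P(X,Y)$ as a polynomial in $X$ with coefficients in $\ZZ[Y]$. Adapting a term from~\cite{AK}, we say that $P$ is \emph{compatible} with $G$ if $\mu$ is balanced for every monomial $\prod_{e\in E}x_e^{\mu(e)}$ of $P$.

\begin{theorem}[Tree Sieving]
\label{thm:sieving}
Let $P(X,Y)$ be compatible with $G$, and let $Q(Y)$ be the coefficient of $\prod_{e\in E}x_e$ in $P$. Let $T\sub E$ be a forest, and let $S$ be the set of the $2^{m-|T|}$ vectors $s\in\set{1,-1}^E$ with $s_e=1$ for all $e\in T$. Then
\begin{equation}
\label{eq:sieve}
\sum_{s\in S}\Bigl(\prod_{e\in E}s_e\Bigr)P(s,Y)=2^{m-|T|}\,Q(Y).
\end{equation}
\end{theorem}
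\begin{proof}
By linearity, it is enough to treat $P=\prod_{e\in E}x_e^{\mu(e)}$ for a balanced $\mu$. The left-hand side is then
\[
\sum_{s\in S}\ \prod_{e\in E\setminus T}s_e^{\mu(e)+1}=\prod_{e\in E\setminus T}\bigl(1+(-1)^{\mu(e)+1}\bigr).
\]
This equals $2^{m-|T|}$ if $\mu$ is odd on all of $E\setminus T$, and $0$ otherwise. By \Cref{lem:parity}, the first case occurs exactly when $P=\prod_{e\in E}x_e$.
\end{proof}

\section{Enumerating Colorings}
\label{sec:template}

We now turn an instance of \listedgecolor{} into a polynomial compatible with $G$.

\subsection{Colorings as Matchings}

Define a graph $H$ as follows.
\begin{enumerate}
\item For each $v\in V$, create $k$ \emph{color nodes} $v_1,\dots,v_k$ and $k-\deg_G(v)$ \emph{filler nodes}. Join every filler node of $v$ to every color node of $v$.
\item For each $e=\set{u,v}\in E$ and each $i\in L_e$, add the edge $\set{u_i,v_i}$. We call it the \emph{copy of $e$ with color $i$}.
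\end{enumerate}
The graph $H$ is simple, and its number of nodes $N=2kn-2m$ is even and at most $\poly(n)$. For a perfect matching $M$ of $H$, let $\mu_M(e)$ be the number of copies of $e$ in $M$. We call $M$ \emph{valid} if $\mu_M(e)=1$ for all $e\in E$.

\begin{lemma}[Colorings as Matchings]
\label{lem:matchings}
The function $\mu_M$ is balanced for every perfect matching $M$ of $H$. Moreover, $G$ has a proper list edge coloring if and only if $H$ has a valid perfect matching.
\end{lemma}
\begin{proof}
In a perfect matching, the filler nodes of $v$ are matched to $k-\deg_G(v)$ of its color nodes. The other $\deg_G(v)$ color nodes of $v$ are covered by copies of edges incident to $v$, and each such copy covers exactly one of them. This gives \eqref{eq:balanced}.

Given a valid $M$, give each edge $e$ the color of its unique copy in $M$. This color lies in $L_e$. Two edges at $v$ cannot both get color $i$, since their copies would share the node $v_i$.

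Conversely, given a proper list edge coloring, select for each edge the copy with its color. These copies are disjoint because the coloring is proper, so they cover exactly $\deg_G(v)$ color nodes of each $v$. Matching the remaining color nodes of $v$ to its filler nodes completes a valid perfect matching.
\end{proof}

\subsection{Enumerating Matchings}

Identify the nodes of $H$ with $[N]$, and let $Y$ contain a variable $y_f$ for each edge $f$ of $H$. Define an $N\times N$ matrix $A$ by setting, for each edge $f=\set{a,b}$ of $H$ with $a<b$,
\[
A[a,b]=-A[b,a]=\begin{cases}
x_e\,y_f&\text{if $f$ is a copy of $e$,}\\
y_f&\text{if $f$ contains a filler node.}
\end{cases}
\]
All other entries are zero. Let $P(X,Y)=\Pf A$.

\begin{lemma}[Colorings by Polynomials]
\label{lem:polynomial}
The polynomial $P$ is compatible with $G$. The coefficient $Q(Y)$ of $\prod_{e\in E}x_e$ in $P$ has degree at most $N/2$, and it is nonzero if and only if $G$ has a proper list edge coloring.
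\end{lemma}
\begin{proof}
Only perfect matchings of $H$ contribute to \eqref{eq:pfaffian}, so
\[
P=\sum_{M}\sgn(M)\prod_{f\in M}y_f\prod_{e\in E}x_e^{\mu_M(e)}
\qquad\text{and}\qquad
Q=\sum_{M\text{ valid}}\sgn(M)\prod_{f\in M}y_f,
\]
where $M$ ranges over the perfect matchings of $H$. Distinct matchings give distinct monomials in $Y$, each of degree $N/2$. Hence $Q\ne0$ exactly when a valid matching exists. Both compatibility and the stated equivalence now follow from \Cref{lem:matchings}.
\end{proof}

\section{Coloring Algorithms}
\label{sec:algorithms}

\listthm*
\begin{proof}
Take a spanning tree $T$ of $G$, so that the set $S$ in \Cref{thm:sieving} has $2^{m-n+1}$ elements. Draw a value $r_f$ for each variable $y_f$, independently and uniformly from $[2^{n+N}]$. Compute the integer
\[
\sigma=\sum_{s\in S}\Bigl(\prod_{e\in E}s_e\Bigr)\Pf A(s,r),
\]
where $A(s,r)$ is the matrix $A$ evaluated at $X=s$ and $Y=r$. Answer YES if and only if $\sigma\ne0$.

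By \Cref{lem:polynomial,thm:sieving}, we have $\sigma=2^{m-n+1}Q(r)$. On a NO instance $Q$ is the zero polynomial, so we answer NO. On a YES instance $Q$ is nonzero of degree at most $N/2$, so by \Cref{prop:sz} we have $\sigma=0$ with probability at most $(N/2)/2^{n+N}\le2^{-n}$.

Each $A(s,r)$ has $\poly(n)$ entries of $\poly(n)$ bits, so its Pfaffian takes $\poly(n)$ time by \Cref{prop:pfaffian}. The total time is therefore $O^*(2^{m-n})$. Between terms we store only $r$, the current $s$, and a running sum of $\poly(n)$ bits, so the space is polynomial.
\end{proof}

\edgethm*
\begin{proof}
Apply \Cref{thm:list} with $L_e=[\Delta]$ for every edge $e$. Output $\Delta$ if the answer is YES, and $\Delta+1$ otherwise. By Vizing's theorem, the output is wrong only if $\chi'(G)=\Delta$ and the algorithm answers NO. This has probability at most $2^{-n}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

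We solved \edgecolor{} and \listedgecolor{} in $O^*(2^{m-n})$ time and polynomial space by
\begin{description}
\item[Step 1] writing down a Pfaffian that enumerates relaxed colorings, and
\item[Step 2] summing it over all signings of the edges outside a spanning tree.
\end{description}
The exponential part of the running time depends only on $m-n+1$, the number of edges that must be deleted to make $G$ acyclic.

On dense graphs the saving of $2^n$ is small compared with $2^m$, and our argument does not reach the $O^*(1.9999^m)$ bound that Akmal and Koana also ask about. Can one at least achieve $O^*(2^{m-cn})$ time for some $c>1$ on graphs of large minimum degree? Can $O^*(2^{m-n})$ time be achieved deterministically? The only randomized step in our algorithm is the test of whether $Q$ is zero.

\begin{thebibliography}{99}

\bibitem{AK}
Shyan Akmal and Tomohiro Koana.
\newblock Faster edge coloring by partition sieving.
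\newblock In {\em STACS 2025}, volume 327 of {\em LIPIcs}, pages 7:1--7:18, 2025.
\newblock Section numbers refer to the full version, arXiv:2501.05570.

\bibitem{BHKK}
Andreas Bj\"orklund, Thore Husfeldt, Petteri Kaski, and Mikko Koivisto.
\newblock Narrow sieves for parameterized paths and packings.
\newblock {\em Journal of Computer and System Sciences}, 87:119--139, 2017.

\bibitem{BHK}
Andreas Bj\"orklund, Thore Husfeldt, and Mikko Koivisto.
\newblock Set partitioning via inclusion-exclusion.
\newblock {\em SIAM Journal on Computing}, 39(2):546--563, 2009.

\bibitem{Blank}
M.~Blank.
\newblock An estimate of the external stability number of a graph without suspended vertices.
\newblock {\em Prikl. Mat. i Programmirovanie}, 10:3--11, 1973.

\bibitem{EKW}
Eduard Eiben, Tomohiro Koana, and Magnus Wahlstr\"om.
\newblock Determinantal sieving.
\newblock In {\em SODA 2024}, pages 377--423, 2024.

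\bibitem{Glynn}
David~G. Glynn.
\newblock The permanent of a square matrix.
\newblock {\em European Journal of Combinatorics}, 31(7):1887--1891, 2010.

\bibitem{Holyer}
Ian Holyer.
\newblock The NP-completeness of edge-coloring.
\newblock {\em SIAM Journal on Computing}, 10(4):718--720, 1981.

\bibitem{IW}
Masao Ishikawa and Masato Wakayama.
\newblock Minor summation formula of Pfaffians.
\newblock {\em Linear and Multilinear Algebra}, 39(3):285--305, 1995.

\bibitem{Kowalik}
{\L}ukasz Kowalik.
\newblock Improved edge-coloring with three colors.
\newblock {\em Theoretical Computer Science}, 410(38--40):3733--3742, 2009.

\bibitem{KS}
{\L}ukasz Kowalik and Arkadiusz Soca{\l}a.
\newblock Tight lower bounds for list edge coloring.
\newblock In {\em SWAT 2018}, volume 101 of {\em LIPIcs}, pages 28:1--28:12, 2018.

\bibitem{Lovasz}
L\'aszl\'o Lov\'asz.
\newblock On determinants, matchings, and random algorithms.
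\newblock In {\em FCT 1979}, pages 565--574, 1979.

\bibitem{MSV}
Meena Mahajan, P.~R. Subramanya, and V.~Vinay.
\newblock The combinatorial approach yields an NC algorithm for computing Pfaffians.
\newblock {\em Discrete Applied Mathematics}, 143:1--16, 2004.
\newblock Preliminary version: ECCC TR99-030.

\bibitem{MarcotteSeymour}
Odile Marcotte and Paul~D. Seymour.
\newblock Extending an edge-coloring.
\newblock {\em Journal of Graph Theory}, 14(5):565--573, 1990.

\bibitem{Marx}
D\'aniel Marx.
\newblock List edge multicoloring in graphs with few cycles.
\newblock {\em Information Processing Letters}, 89(2):85--90, 2004.

\bibitem{MS}
William McCuaig and Bruce Shepherd.
\newblock Domination in graphs with minimum degree two.
\newblock {\em Journal of Graph Theory}, 13(6):749--762, 1989.

\bibitem{Pratt}
Kevin Pratt.
\newblock Breaking the $2^n$ barrier for graph $k$-coloring.
\newblock arXiv:2607.27159, 2026.

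\bibitem{Schwartz}
Jacob~T. Schwartz.
\newblock Fast probabilistic algorithms for verification of polynomial identities.
\newblock {\em Journal of the ACM}, 27(4):701--717, 1980.

\bibitem{Tutte47}
W.~T. Tutte.
\newblock The factorization of linear graphs.
\newblock {\em Journal of the London Mathematical Society}, 22:107--111, 1947.

\bibitem{Tutte54}
W.~T. Tutte.
\newblock A short proof of the factor theorem for finite graphs.
\newblock {\em Canadian Journal of Mathematics}, 6:347--352, 1954.

\bibitem{Vizing}
Vadim~G. Vizing.
\newblock On an estimate of the chromatic class of a $p$-graph.
\newblock {\em Diskretnyi Analiz}, 3:25--30, 1964.

\bibitem{Zamir}
Or~Zamir.
\newblock $k$-coloring is faster than computing the chromatic number.
\newblock arXiv:2607.25973, 2026.

\bibitem{Zippel}
Richard Zippel.
\newblock Probabilistic algorithms for sparse polynomials.
\newblock In {\em EUROSAM 1979}, volume~72 of {\em LNCS}, pages 216--226, 1979.

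\end{thebibliography}

\appendix

\section{Additional Related Work}
\label{sec:related}

\paragraph*{Coloring With Few Colors}
Zamir~\cite{Zamir} and Pratt~\cite{Pratt} independently showed that for every fixed $k$, vertex $k$-coloring has a randomized $O^*((2-\varepsilon_k)^n)$ time algorithm with $\varepsilon_k>0$. Zamir's result extends to lists of size at most $k$. On line graphs, these results give $O^*((2-\varepsilon_k)^m)$ time for edge coloring with $k$ colors. Both algorithms store exponentially large tables, so they do not yield the polynomial-space theorem of~\cite{AK}. For \edgecolor{} on cubic graphs, Kowalik's algorithm~\cite{Kowalik} remains faster than the $O^*(2^{n/2})$ bound given by \Cref{thm:edge}.

\paragraph*{Lower Bounds}
Kowalik and Soca{\l}a~\cite{KS} proved that \listedgecolor{} has no $2^{o(n^2)}$ time algorithm unless the Exponential Time Hypothesis fails. Under the randomized form of that hypothesis, the exponent in \Cref{thm:list} therefore cannot be replaced by $o(m)$.

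\end{document}
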